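\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{array,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}[1]{\|#1\|_{F}}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the Bernstein--von Mises theorem\\
for sparse generalized linear models}
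\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Li and Lu's oracle Bernstein--von Mises theorem for
sparse generalized linear models with spike-and-slab priors. It covers ordinary
and fractional posteriors, a growing number of active coordinates and squared
signals of order $\log p/n$. One inequality excludes underfitted and overfitted
supports together. We cancel the integral over the coordinates that a support
shares with the truth, and bound the rest using the fact that a likelihood ratio
has mean one. No Gaussian integral, information determinant or fractional moment
of the posterior odds is computed. On the true support, the Gaussian Poincar\'e
inequality takes the place of an external Laplace approximation theorem. The
argument also shows that the score-tail assumption and the regularity conditions
on the slabs of inactive coordinates can be dropped.
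\end{abstract}

\section{Introduction}

A Bernstein--von Mises (BvM) theorem says that the posterior is asymptotically
normal, with centre and covariance given by maximum-likelihood theory
\citep{vdv}. In sparse regression its oracle form asks for two things. The
posterior should put almost all its mass on the true support, and it should be
close to Gaussian there even if that support grows with the sample size.

For Gaussian linear regression, such results are due to \citet{csv}. For
generalized linear models (GLMs), \citet{tm} prove selection consistency and a
Gaussian limit, and \citet{lcm} obtain selection consistency under a weaker
signal condition. Both use data-dependent priors and a likelihood power below
one. When the support is known, \citet{kgb} and \citet{kat} bound the error of
the Laplace approximation in growing dimension by means of a logarithmic Sobolev
inequality.

The work closest to ours is \citet{ll}, whose Theorem~2 is an oracle BvM theorem
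for GLMs under a prior that does not depend on the responses, at every power
$\alpha\in(0,1]$. Their proof brackets the marginal likelihoods of supersets of
the truth by Gaussian integrals, and treats underfitted supports by a separate
calculation on affine slices. The resulting odds are summed using fractional
moments, truncated exponential moments of projected scores and H\"older's
inequality. The Gaussian approximation rests on the theorem of \citet{kat}. We
know of no other proof. The later BvM theorem of \citet{lgl} concerns variational
approximations in Gaussian regression, and takes posterior concentration on the
true support as a hypothesis.

We prove the theorem of Li and Lu in full, under somewhat weaker assumptions. The
main step compares an arbitrary sparse support $S$ directly with the true support
$S_0$. We split the parameter into a component on $S\cap S_0$ and a
Fisher-orthogonal remainder. The integral over the first component occurs in both
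marginal likelihoods and cancels without being evaluated. In the remainder, a
small fixed power of the likelihood ratio is enough to detect omitted signals,
and the rest of the ratio has expectation at most one. Table~\ref{tab:compare}
lists what this replaces. Beyond elementary probability and calculus, we use only
the volume bound for nets of a sphere and the Gaussian Poincar\'e inequality.

\begin{table}[t]
\centering
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\smallskip
\footnotesize
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.19\textwidth}
>{\raggedright\arraybackslash}p{0.41\textwidth}
>{\raggedright\arraybackslash}p{0.33\textwidth}@{}}
\toprule
Step & \citet{ll} & This paper\\
\midrule
Score tails & assumed Bernstein condition
 & Markov's inequality for the likelihood ratio\\
\addlinespace[2pt]
Marginal likelihoods & two-sided Gaussian bounds, Schur complements and
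 determinant identities & cancellation of a common factor\\
\addlinespace[2pt]
Wrong supports & separate overfitting and underfitting arguments
 & one inequality (Lemma~\ref{le:compare})\\
\addlinespace[2pt]
Sum over supports & $3/4$-moments, truncated score moments, H\"older's
 inequality and a slab volume bound & first moment and a geometric series\\
\addlinespace[2pt]
Gaussian limit & Laplace bound of \citet{kat}
 & a dilation and the Poincar\'e inequality\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are borrowed. With \citet{ll} we share the quadratic
bracketing of the likelihood, for which see also \citet{spok}, the use of nets
for projected scores, localization by concavity, and the removal of large
supports by their prior mass, as in \citet{ggv}. Splitting off a small power of
the likelihood to handle $\alpha=1$ is in the spirit of \citet{zhang}.
\citet{csv} use symmetry and Jensen's inequality to remove the score from a lower
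bound on a marginal likelihood. The idea of controlling the gradient of the
Laplace remainder, rather than its size, comes from \citet{kgb} and \citet{kat}.
It is also known that a Poincar\'e inequality turns such control into a Hellinger
bound \citep{hckb}. Our contribution is the support comparison in
Lemmas~\ref{le:lower} and~\ref{le:compare} and the short proof that it permits.

\section{Model and prior}

We use the setting of \citet{ll}. The predictors $X_1,\ldots,X_n\in\R^p$ are
fixed, and the responses $Y_i$ are independent with exponential-family densities
\[
f_{i,\beta}(y)=\exp\left[
\frac{y\,\xi(X_i^\top\beta)-b\{\xi(X_i^\top\beta)\}}{\tau_i}+c(y,\tau_i)\right].
\]
The dispersions $\tau_i>0$ are known. The map $\xi$, which is determined by the
link, is three times continuously differentiable from $\R$ into the interior of
the natural-parameter domain. Put $\ell_n(\beta)=\sum_i\log f_{i,\beta}(Y_i)$.
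The symbols $\mP$ and $\mE$ refer to sampling under the true parameter $\beta^0$.
Let $S_\beta$ be the support of $\beta$, and put $S_0=S_{\beta^0}$, $s_0=|S_0|$
and $b_0=\min_{j\in S_0}|\beta^0_j|$.

We write $\R^S$ for the subspace of $\R^p$ of vectors that vanish outside $S$,
and identify it with $\R^{|S|}$ when convenient. The vector $\beta_S\in\R^S$
agrees with $\beta$ on $S$. The score, the Fisher information and the Fisher norm
are
\[
\Delta=\nabla\ell_n(\beta^0),\qquad F=-\mE\nabla^2\ell_n(\beta^0),\qquad
\fn h=(h^\top Fh)^{1/2}.
\]

Let $\pi_p$ be a probability mass function on $\{0,\ldots,p\}$ and let
$g_1,\ldots,g_p$ be probability densities on $\R$. The prior $\Pi_n$ gives the
support $S$ probability $\omega(S)=\pi_p(|S|)/\binom p{|S|}$. Given $S$, it has
density $g_S(\beta)=\prod_{j\in S}g_j(\beta_j)$ on $\R^S$. For fixed
$\alpha\in(0,1]$, the posterior is
\[
\Pi_{n,\alpha}(\mathrm d\beta\mid Y)\propto
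\e^{\alpha\ell_n(\beta)}\,\Pi_n(\mathrm d\beta).
\]

\section{Assumptions}

Throughout, $s_0\ge1$, $p\to\infty$ and $\log n=O(\log p)$. We fix $\nu>0$ such
that $n\le p^\nu$ for large $n$. For a fixed integer $K_0>1$, let
$\cS_n^+=\{T\supseteq S_0:|T|\le(K_0+1)s_0\}$. Remark~\ref{rem:relation} compares
the assumptions below with those of \citet{ll}.

\subsection{Selection geometry}

\begin{assumption}[Fisher geometry]\label{ass:fisher}
There are constants $c_F,C_F>0$ such that
$c_Fn\|h\|_2^2\le\fn h^2\le C_Fn\|h\|_2^2$ for all $T\in\cS_n^+$ and $h\in\R^T$.
\end{assumption}

\begin{assumption}[Curvature]\label{ass:curv}
The function $\ell_n$ is concave on $\R^T$ for each $T\in\cS_n^+$. There are
deterministic sequences with $r_n^0/\sqrt{s_0\log p}\to\infty$ and
$\varepsilon_n(s_0+\log p)=o(\log p)$ such that $\mP(\cE_n)\to1$, where $\cE_n$
is the event that
\[
(1-\varepsilon_n)\fn u^2\le-u^\top\nabla^2\ell_n(\beta^0+h)\,u
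\le(1+\varepsilon_n)\fn u^2
\]
for all $T\in\cS_n^+$ and all $u,h\in\R^T$ with $\fn h\le r_n^0$.
\end{assumption}

\subsection{Prior and identifiability}

\begin{assumption}[Size prior]\label{ass:prior}
There are constants $c_-,c_+>0$, $a_-\ge a_+>0$ and $\eta\in(0,1]$ such that
$s_0\le p^{a_+-\eta}$ and
\[
c_-p^{-a_-}\le\pi_p(s)/\pi_p(s-1)\le c_+p^{-a_+},\qquad1\le s\le p.
\]
\end{assumption}

If $a_+>1$, the bound on $s_0$ holds automatically with $\eta=\min(1,a_+-1)$. To
measure the variation of the slab near the truth, put
\[
\osc_n(\rho)=\sup\bigl\{|\log g_{S_0}(\beta^0+h)-\log g_{S_0}(\beta^0)|:
h\in\R^{S_0},\ \|h\|_2\le\rho\bigr\}.
\]

\begin{assumption}[Active slabs]\label{ass:slab}
There are constants $C_g,\Lambda>0$ such that, for large $n$,
$g_j(\beta_j^0)\ge p^{-C_g}$ for $j\in S_0$ and
$\osc_n(r_n^0/\sqrt{nc_F})\le\Lambda$.
\end{assumption}

\begin{assumption}[Beta-min]\label{ass:signal}
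We have $nb_0^2\ge C_\alpha\log p$, and the constants $K_0$ and $C_\alpha$ are
sufficiently large.
\end{assumption}

Specifically, with $\Gamma=C_g+\nu/2+1$ and $H=\Gamma+a_-+2$, we take
\begin{equation}\label{eq:constants}
K_0>H/a_+,\qquad C_\alpha\ge2^{10}H/(\alpha\eta c_F).
\end{equation}

\subsection{Oracle approximation}

For $\beta\in\R^{S_0}$, let $J(\beta)$ be the $S_0\times S_0$ block of
$-\nabla^2\ell_n(\beta)$. Let $\widehat\beta$ maximize $\ell_n$ over $\R^{S_0}$,
and put $\widehat J=J(\widehat\beta)$. Lemmas~\ref{le:score} and~\ref{le:local}
show that, with probability tending to one, $\widehat\beta$ exists and is unique
and $\widehat J\succ0$. Their definition on the remaining event is immaterial.

\begin{assumption}[Smoothness on the true support]\label{ass:oracle}
There are deterministic sequences with $r_n/\sqrt{s_0}\to\infty$ and
$s_0\kappa_n\to0$ such that, with probability tending to one,
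\[
\bigl\|\widehat J^{-1/2}\{J(\widehat\beta+u)-\widehat J\}\widehat J^{-1/2}
\bigr\|_{\rm op}\le\kappa_n\|\widehat J^{1/2}u\|_2
\quad\text{whenever }\|\widehat J^{1/2}u\|_2\le r_n.
\]
Moreover, $\osc_n(R\sqrt{s_0/n})\to0$ for each fixed $R>0$.
\end{assumption}

\begin{remark}[Relation to the original assumptions]\label{rem:relation}
Assumptions 1, 3, 4, 5, 6 and 7 of \citet{ll}, in which $a_+>1$ and $K_0$ and
$C_\alpha$ are sufficiently large, imply
Assumptions~\ref{ass:fisher}--\ref{ass:oracle}. Hence Theorem~\ref{thm:bvm} below
contains their Theorem~2. We do not use their Bernstein condition on the score
(their Assumption~2), the restriction $s_0=o(p)$, or any regularity of $g_j$ for
$j\notin S_0$.
\end{remark}

\section{Selection consistency}

Consider the supports that omit $m$ true coordinates and add $k$ false ones.
Their total prior mass, relative to that of $S_0$, is at most
$C^{m+k}p^{(a_-+1)m-\eta k}$ for a constant $C$. Lemma~\ref{le:compare} bounds
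each localized Bayes factor against $S_0$ by
$p^{\eta(m+k)/4-(a_-+2)m+o(1)}$ times a random variable of mean at most one. The
product of the two bounds is a geometric sequence in $m$ and $k$, and summing it
leads to the following result.

\begin{theorem}[Selection consistency]\label{thm:selection}
Let $\alpha\in(0,1]$. If Assumptions~\ref{ass:fisher}--\ref{ass:signal} hold,
then
\[
\mE\,\Pi_{n,\alpha}(S_\beta\ne S_0\mid Y)\longrightarrow0.
\]
\end{theorem}

\section{Bernstein--von Mises theorem}

Write $\|\mu-\mu'\|_{\TV}=\sup_E|\mu(E)-\mu'(E)|$. The approximation on the true
support needs neither Assumption~\ref{ass:prior} nor Assumption~\ref{ass:signal}.

\begin{proposition}[Approximation on the true support]\label{prop:conditional}
Let $\alpha\in(0,1]$ and $\pi_p(s_0)>0$. If Assumptions~\ref{ass:fisher},
\ref{ass:curv}, \ref{ass:slab} and~\ref{ass:oracle} hold, then
\[
\bigl\|\Pi_{n,\alpha}(\beta_{S_0}\in\cdot\mid S_\beta=S_0,Y)
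-\mathcal N_{s_0}\bigl(\widehat\beta,(\alpha\widehat J)^{-1}\bigr)\bigr\|_{\TV}
\xrightarrow{\ \mP\ }0.
\]
\end{proposition}

\begin{theorem}[Oracle BvM theorem]\label{thm:bvm}
Let $\alpha\in(0,1]$, and let $\delta_{S_0^c}$ be the point mass at zero on the
inactive coordinates. If Assumptions~\ref{ass:fisher}--\ref{ass:oracle} hold,
then
\[
\bigl\|\Pi_{n,\alpha}(\,\cdot\mid Y)
-\mathcal N_{s_0}\bigl(\widehat\beta,(\alpha\widehat J)^{-1}\bigr)
\otimes\delta_{S_0^c}\bigr\|_{\TV}\xrightarrow{\ \mP\ }0.
\]
\end{theorem}

\section{Discussion}

The proof uses the GLM structure only to know that $\ell_n$ is twice continuously
differentiable and that likelihood ratios have mean one. It therefore applies to
any correctly specified family of positive densities that has this smoothness and
satisfies the assumptions, whether or not the observations are independent.
Correct specification is essential to the argument.

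The constants in \eqref{eq:constants} are not optimized, and the threshold for
$C_\alpha$ grows as $\eta$ decreases. We also discard the Occam factor gained
from each false coordinate, so we do not claim that the condition
$s_0\le p^{a_+-\eta}$ is sharp. For the verification of the assumptions in
particular models, and for the consequences for credible sets, we refer to
\citet{ll}.

\section*{Supplementary material}
Complete proofs follow the references.

\begin{thebibliography}{99}\small

\bibitem[Bakry et~al.(2014)]{bgl}
D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[Castillo et~al.(2015)]{csv}
I.~Castillo, J.~Schmidt-Hieber and A.~van der Vaart.
Bayesian linear regression with sparse priors.
\emph{Ann. Statist.}, 43:1986--2018, 2015.

\bibitem[Ghosal et~al.(2000)]{ggv}
S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart.
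Convergence rates of posterior distributions.
\emph{Ann. Statist.}, 28:500--531, 2000.

\bibitem[Huggins et~al.(2018)]{hckb}
J.~H. Huggins, T.~Campbell, M.~Kasprzak and T.~Broderick.
Practical bounds on the error of Bayesian posterior approximations: a
nonasymptotic approach. arXiv:1809.09505, 2018.

\bibitem[Kasprzak et~al.(2022)]{kgb}
M.~J. Kasprzak, R.~Giordano and T.~Broderick.
How good is your Laplace approximation of the Bayesian posterior? Finite-sample
computable error bounds for a variety of useful divergences.
arXiv:2209.14992, 2022.

\bibitem[Katsevich(2023)]{kat}
A.~Katsevich.
Improved dimension dependence in the Bernstein--von Mises theorem via a new
Laplace approximation bound. arXiv:2308.06899, 2023.

\bibitem[Lee et~al.(2024)]{lcm}
J.~Lee, M.~Chae and R.~Martin.
Advances in Bayesian model selection consistency for high-dimensional generalized
linear models. arXiv:2408.04359, 2024.

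\bibitem[Li et~al.(2026)]{lgl}
H.~Li, Y.~Golub and X.~Lu.
Adaptive mixture variational inference for spike-and-slab regression.
arXiv:2609.38656, 2026.

\bibitem[Li and Lu(2026)]{ll}
H.~Li and X.~Lu.
Bernstein--von Mises theorem for sparse generalized linear models.
arXiv:2605.27137, 2026.

\bibitem[Spokoiny(2012)]{spok}
V.~Spokoiny. Parametric estimation. Finite sample theory.
\emph{Ann. Statist.}, 40:2877--2909, 2012.

\bibitem[Tang and Martin(2023)]{tm}
Y.~Tang and R.~Martin.
Empirical Bayes inference in sparse high-dimensional generalized linear models.
arXiv:2303.07854, 2023.

\bibitem[van der Vaart(1998)]{vdv}
A.~W. van der Vaart. \emph{Asymptotic Statistics}.
Cambridge University Press, 1998.

\bibitem[Vershynin(2018)]{ver}
R.~Vershynin. \emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem[Zhang(2006)]{zhang}
T.~Zhang.
From $\varepsilon$-entropy to KL-entropy: analysis of minimum information
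complexity density estimation. \emph{Ann. Statist.}, 34:2180--2210, 2006.

\end{thebibliography}

\clearpage
\appendix
\numberwithin{equation}{section}
\begin{center}{\large\bfseries Supplementary material}\end{center}

\section{Roadmap and notation}

Section~\ref{sec:selproof} contains four lemmas and the proof of
Theorem~\ref{thm:selection}. Section~\ref{sec:oracleproof} contains one more
lemma and the proofs of Proposition~\ref{prop:conditional} and
Theorem~\ref{thm:bvm}. Assumptions~\ref{ass:fisher} and~\ref{ass:curv} are in
force throughout.

Write $r=r_n^0$, $\varepsilon=\varepsilon_n$ and
$\theta=(1-\varepsilon)/(1+\varepsilon)$. By Assumption~\ref{ass:curv},
$\varepsilon\to0$ and $\varepsilon s_0=o(\log p)$. Define
\[
L(h)=\ell_n(\beta^0+h)-\ell_n(\beta^0),\qquad
\cZ(S)=\int_{\R^S}\e^{\alpha L(\beta-\beta^0)}g_S(\beta)\dif\beta .
\]
The posterior probability of $S$ is proportional to $\omega(S)\cZ(S)$. An
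integral over $\R^\varnothing$ means evaluation at zero, and $g_\varnothing=1$.
Since $\e^{L(h)}$ is a likelihood ratio, Jensen's inequality gives
\begin{equation}\label{eq:mean}
\mE\,\e^{\lambda L(h)}\le1
\qquad\text{for deterministic $h\in\R^p$ and $0\le\lambda\le1$.}
\end{equation}
Put $Q_\pm(h)=\Delta^\top h-\frac12(1\pm\varepsilon)\fn h^2$. On $\cE_n$,
Taylor's formula gives
\begin{equation}\label{eq:bracket}
Q_+(h)\le L(h)\le Q_-(h)
\qquad\text{for $T\in\cS_n^+$, $h\in\R^T$, $\fn h\le r$.}
\end{equation}
Orthogonality always refers to the inner product $u^\top Fv$. Thus
$Q_\pm(u+v)=Q_\pm(u)+Q_\pm(v)$ when $u$ and $v$ are orthogonal. For
$U\subseteq S_0$, let $P_U$ be the orthogonal projection onto $\R^U$.

Call a support $S$ \emph{small} if $|S|\le K_0s_0$, in which case
$S\cup S_0\in\cS_n^+$. For small $S$, let $V_S$ be the orthogonal complement of
$\R^{S\cap S_0}$ in $\R^{S\cup S_0}$. This is a deterministic space of dimension
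$|S\triangle S_0|$. The size of the score on a subspace $V$ is
\[
z(V)=\sup\{\Delta^\top h:h\in V,\ \fn h\le1\},
\qquad\text{and we put }z_0=z(\R^{S_0}).
\]

We fix a constant $A\ge2$, and let $A\to\infty$ only after $n\to\infty$.
Inequalities are asserted for large $n$. All $o(\cdot)$ terms are deterministic
and uniform over supports, but may depend on $A$.

\section{Proof of selection consistency}\label{sec:selproof}

\subsection{Score bounds and localization}

Let $\cG_n$ be the event that $\cE_n$ holds and
\[
z_0\le4A\sqrt{s_0},\qquad
z(V_S)^2\le32\,|S\triangle S_0|\log p\quad\text{for every small }S.
\]

\begin{lemma}[Score bounds]\label{le:score}
We have $\mP(\cG_n^c)\le5\e^{-A^2}+o(1)$.
\end{lemma}

\begin{proof}
Let $V$ be a deterministic subspace of $\R^T$ with $T\in\cS_n^+$, and let
$0<x\le r$. Take $h\in V$ with $\fn h=1$. If $\cE_n$ holds and
$\Delta^\top h>2x$, then $L(xh)\ge Q_+(xh)>x^2$. By \eqref{eq:mean} and Markov's
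inequality, this has probability at most $\e^{-x^2}$. The unit sphere of $V$ has
a $1/2$-net with at most $5^{\dim V}$ points \citep[Section~4.2]{ver}, and $z(V)$
is at most twice the maximum of $\Delta^\top h$ over the net. Hence
\[
\mP\bigl(\cE_n\cap\{z(V)>4x\}\bigr)\le5^{\dim V}\e^{-x^2}.
\]
For $V=\R^{S_0}$ and $x=A\sqrt{s_0}$, the bound is
$(5\e^{-A^2})^{s_0}\le5\e^{-A^2}$. For $V=V_S$ with $|S\triangle S_0|=j\ge1$,
take $x^2=2j\log p$, which is $o(r^2)$. There are at most $p^j$ such supports, so
together they contribute at most $\sum_{j\ge1}(5/p)^j=o(1)$.
\end{proof}

\begin{lemma}[Localization]\label{le:local}
The following hold on $\cG_n$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item If $S$ is small, $\beta\in\R^S$ and $\fn{\beta-\beta^0}\ge r/2$, then
$L(\beta-\beta^0)\le-r^2/10$.
\item The maximizer $\widehat\beta$ exists and is unique, $\widehat J\succ0$, and
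$\fn{\widehat\beta-\beta^0}\le12A\sqrt{s_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $T=S\cup S_0$. Then $z(\R^T)\le z_0+z(V_S)=o(r)$. On the sphere
$\fn h=r/2$ in $\R^T$ we therefore have
$L\le Q_-\le-r^2/8+o(r^2)\le-r^2/10$. Since $L$ is concave on $\R^T$ and
$L(0)=0$, the bound persists outside the sphere.

(ii) On the sphere $\fn h=12A\sqrt{s_0}$ in $\R^{S_0}$ we have
$L\le Q_-<0=L(0)$. So the restriction of $L$ to $\R^{S_0}$ has a local maximum
inside the sphere. Its Hessian there is negative definite because $\cE_n$ holds.
By concavity, this point is the unique global maximizer.
\end{proof}

\subsection{Comparison with the true support}

For $U\subseteq S_0$, define
\[
N(U)=g_U(\beta^0)\int_{\{u\in\R^U:\,\fn u\le r/2\}}\e^{\alpha Q_-(u)}\dif u,
\qquad\text{so that }N(\varnothing)=1.
\]
With $U=S\cap S_0$, this is the factor that cancels between $S$ and $S_0$.

\begin{lemma}[Lower bound]\label{le:lower}
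Under Assumption~\ref{ass:slab}, on $\cG_n$,
\[
\cZ(S_0)\ge p^{-\Gamma|S_0\setminus U|-o(1)}N(U)
\qquad\text{for every }U\subseteq S_0.
\]
In particular, $\cZ(S_0)\ge p^{-\Gamma s_0-o(1)}$.
\end{lemma}

\begin{proof}
Put $M=S_0\setminus U$ and $m=|M|$. Let $u$ range over the ball in the definition
of $N(U)$. Let $y$ range over the cube in $\R^M$ with centre zero and side
$p^{-\nu/2-1}$. The vector $w=y-P_Uy$ is orthogonal to $\R^U$, and
$\fn w^2\le\fn y^2\le C_Fnmp^{-\nu-2}\le1$. The linear map
\[
(u,y)\longmapsto h=\theta u+w\in\R^{S_0}
\]
is triangular with Jacobian $\theta^{|U|}\ge\theta^{s_0}=p^{-o(1)}$, and
$\fn h\le r$. Assumptions~\ref{ass:fisher} and~\ref{ass:slab} give
$g_{S_0}(\beta^0+h)\ge\e^{-\Lambda}p^{-C_gm}g_U(\beta^0)$.

The choice of $\theta$ gives the identity $Q_+(\theta u)=\theta Q_-(u)$. Also
$Q_-(u)\le z_0^2$ and $0\le1-\theta\le2\varepsilon$. Therefore, by
\eqref{eq:bracket},
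\[
L(h)\ge\theta Q_-(u)+Q_+(w)\ge Q_-(u)-2\varepsilon z_0^2+\Delta^\top w-1,
\]
where $\varepsilon z_0^2\le16A^2\varepsilon s_0=o(\log p)$. Since
$\Delta^\top w$ is linear in $y$, it has average zero over the cube. By Jensen's
inequality, $\int\e^{\alpha\Delta^\top w}\dif y$ is at least the volume
$p^{-(\nu/2+1)m}$ of the cube. Integrating over $(u,y)$ proves the bound.
\end{proof}

Let $\cZ^{\rm loc}(S)$ be the part of the integral $\cZ(S)$ on which
$\fn{\beta-\beta^0}\le r/2$.

\begin{lemma}[Support comparison]\label{le:compare}
Suppose Assumptions~\ref{ass:prior}--\ref{ass:signal} hold. Let $S$ be small, and
put $m=|S_0\setminus S|$ and $k=|S\setminus S_0|$. There is a random variable
$W_S\ge0$ with $\mE W_S\le1$ such that, on $\cG_n$,
\[
\frac{\cZ^{\rm loc}(S)}{\cZ(S_0)}\le p^{\eta(m+k)/4-(a_-+2)m+o(1)}\,W_S .
\]
\end{lemma}

\begin{proof}
Put $U=S\cap S_0$, $M=S_0\setminus S$ and $B=S\setminus S_0$. For
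$\beta\in\R^S$, write $\beta-\beta^0=u+v$ with $u\in\R^U$ and $v\in V_S$.
Explicitly,
\[
v=(\beta_B-\beta^0_M)-P_U(\beta_B-\beta^0_M),\qquad
u=\beta_U-\beta_U^0+P_U(\beta_B-\beta^0_M).
\]
Thus $v$ is a deterministic function of $\beta_B$, and for fixed $\beta_B$ the
map $\beta_U\mapsto u$ is a translation. Since $v_M=-\beta_M^0$,
\begin{equation}\label{eq:signal}
\fn v^2\ge c_Fnmb_0^2\ge c_FC_\alpha m\log p.
\end{equation}
Put $t=\eta/256$ and
\[
W_S=\int_{\R^B}\e^{\alpha(1-t)L(v)}g_B(\beta_B)\dif\beta_B .
\]
Then $\mE W_S\le1$ by \eqref{eq:mean} and Tonelli's theorem.

Now work on $\cG_n$, and let $\fn{\beta-\beta^0}\le r/2$. Both $u$ and $v$ then
have Fisher norm at most $r/2$, and $L(u+v)\le Q_-(u)+Q_-(v)$.
Assumption~\ref{ass:slab}, applied to the increment $(\beta-\beta^0)_U$, gives
$g_U(\beta)\le\e^\Lambda g_U(\beta^0)$. Integrating first over $\beta_U$, we get
\begin{equation}\label{eq:upper}
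\cZ^{\rm loc}(S)\le\e^\Lambda N(U)
\int_{\{\fn v\le r/2\}}\e^{\alpha Q_-(v)}g_B(\beta_B)\dif\beta_B .
\end{equation}
We apply the score bound to only a fraction $t$ of the exponent. Since
$\varepsilon\le t/8$ for large $n$,
\begin{align*}
Q_-(v)&=(1-t)Q_+(v)+tQ_+(v)+\varepsilon\fn v^2\\
&\le(1-t)L(v)+t\bigl\{z(V_S)\fn v-\tfrac38\fn v^2\bigr\}\\
&\le(1-t)L(v)+2t\,z(V_S)^2-\tfrac t4\fn v^2 .
\end{align*}
On $\cG_n$ we have $2\alpha t\,z(V_S)^2\le\frac14\eta(m+k)\log p$. By
\eqref{eq:signal} and \eqref{eq:constants},
$\frac14\alpha t\fn v^2\ge Hm\log p$. The integral in \eqref{eq:upper} is
therefore at most $p^{\eta(m+k)/4-Hm}W_S$. Divide by the bound of
Lemma~\ref{le:lower}. The factor $N(U)$ cancels, and $H-\Gamma=a_-+2$.
\end{proof}

\subsection{Summation over supports}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Assumption~\ref{ass:prior} gives $\pi_p(s)\le(c_+p^{-a_+})^s$. Hence
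$\pi_p(0)\ge1/2$ and $\omega(S_0)\ge\frac12(c_-p^{-a_--1})^{s_0}$. By
Lemma~\ref{le:lower}, on $\cG_n$ the normalizing constant satisfies
\begin{equation}\label{eq:denominator}
\sum_S\omega(S)\cZ(S)\ge\omega(S_0)\cZ(S_0)\ge p^{-Hs_0}.
\end{equation}
We divide $\{S_\beta\ne S_0\}$ into three parts, and bound the expectation over
$\cG_n$ of the posterior mass of each.

\smallskip\noindent\emph{Large supports.}
By \eqref{eq:mean}, $\mE\cZ(S)\le1$ for every $S$. By \eqref{eq:denominator} and
\eqref{eq:constants}, the supports that are not small contribute at most
\[
p^{Hs_0}\sum_{s>K_0s_0}\pi_p(s)\le\bigl(c_+^{K_0}p^{H-a_+K_0}\bigr)^{s_0}=o(1).
\]

\noindent\emph{Small supports, with $\fn{\beta-\beta^0}>r/2$.}
By Lemma~\ref{le:local}(i) and \eqref{eq:denominator}, this part contributes at
most $p^{Hs_0}\e^{-\alpha r^2/10}=o(1)$.

\smallskip\noindent\emph{Small supports, with $\fn{\beta-\beta^0}\le r/2$.}
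There are $\binom{s_0}m\binom{p-s_0}k$ supports that omit $m$ true coordinates
and add $k$ false ones, and each has size $s=s_0-m+k$. When $s\le K_0s_0$, the
sum of $\omega(S)/\omega(S_0)$ over them is
\[
\frac{\pi_p(s)}{\pi_p(s_0)}
\frac{\binom p{s_0}\binom{s_0}m\binom{p-s_0}k}{\binom ps}
=\frac{\pi_p(s)}{\pi_p(s_0)}\binom{p-s}m\binom sk
\le\bigl(c_-^{-1}p^{a_-+1}\bigr)^m\bigl(c_+K_0p^{-\eta}\bigr)^k .
\]
The equality counts pairs of sets in two ways. For the inequality, apply
Assumption~\ref{ass:prior} for $m$ steps down from $s_0$ and then $k$ steps up,
and use $s\le K_0p^{a_+-\eta}$. By Lemma~\ref{le:compare}, this part contributes
at most
\[
p^{o(1)}\sum_{m+k\ge1}\bigl(c_-^{-1}p^{-1+\eta/4}\bigr)^m
\bigl(c_+K_0p^{-3\eta/4}\bigr)^k\le p^{-3\eta/4+o(1)}=o(1).
\]

With Lemma~\ref{le:score}, we obtain
$\mE\,\Pi_{n,\alpha}(S_\beta\ne S_0\mid Y)\le5\e^{-A^2}+o(1)$. Let $n\to\infty$
and then $A\to\infty$.
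\end{proof}

\section{Oracle approximation}\label{sec:oracleproof}

\subsection{Approximation on the true support}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. The Gaussian Poincar\'e
inequality \citep[Section~4.1]{bgl} states that
$\operatorname{Var}_\gamma(\psi)\le\int\|\nabla\psi\|_2^2\dif\gamma$ for every
bounded Lipschitz function $\psi$.

\begin{lemma}[Lipschitz tilts]\label{le:tilt}
Let $D\subset\R^d$ be a closed ball of positive radius and let $f:D\to\R$ be
$\lambda$-Lipschitz. Let $\gamma_f$ be the probability measure on $D$
proportional to $\e^f\dif\gamma$. Then
$\|\gamma_f-\gamma\|_{\TV}\le\lambda+\gamma(D^c)$.
\end{lemma}

\begin{proof}
Extend $f$ to $\R^d$ by composing it with the nearest-point projection onto $D$.
The extension is bounded and $\lambda$-Lipschitz. Add a constant so that
$\mathrm d\widetilde\gamma=\e^f\dif\gamma$ is a probability measure, and put
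$\psi=\e^{f/2}$ and $a=\int\psi\dif\gamma$. Since
$\|\nabla\psi\|_2\le\lambda\psi/2$ almost everywhere, the Poincar\'e inequality
gives $1-a^2\le\lambda^2/4$. By the Cauchy--Schwarz inequality,
\[
\|\widetilde\gamma-\gamma\|_{\TV}=\tfrac12\int|\psi-1|(\psi+1)\dif\gamma
\le\tfrac12\sqrt{(2-2a)(2+2a)}\le\lambda/2 .
\]
Finally, $\gamma_f=\widetilde\gamma(\,\cdot\mid D)$, so
$\|\gamma_f-\widetilde\gamma\|_{\TV}=\widetilde\gamma(D^c)
\le\gamma(D^c)+\lambda/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conditional}]
Work on the intersection of $\cG_n$ with the event in
Assumption~\ref{ass:oracle}. For $\beta\in\R^{S_0}$, put
\[
x=(\alpha\widehat J)^{1/2}(\beta-\widehat\beta),\qquad
\phi(x)=\alpha\{\ell_n(\widehat\beta)-\ell_n(\beta)\}.
\]
Then $\phi$ is convex, $\phi(0)=0$, $\nabla\phi(0)=0$ and
$\nabla^2\phi(x)=\widehat J^{-1/2}J(\beta)\widehat J^{-1/2}$. Let $\mu$ be the
posterior law of $x$ given $S_\beta=S_0$. Its density is proportional to
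$\e^{-\phi(x)}g_{S_0}(\beta)$. The distance in the proposition equals
$\|\mu-\gamma\|_{\TV}$, with $d=s_0$. Put $D=\{x:\|x\|_2\le A\sqrt{s_0}\}$, so
that $\gamma(D^c)\le A^{-2}$ by Markov's inequality.

\smallskip\noindent\emph{Outside $D$.}
Let $\Omega=\{x:\fn{\beta-\beta^0}\le r/2\}$. This set is convex, and it contains
zero by Lemma~\ref{le:local}(ii). Lemmas~\ref{le:local}(i) and~\ref{le:lower}
give $\mu(\Omega^c)\le\e^{-\alpha r^2/10}p^{\Gamma s_0+o(1)}=o(1)$. On $\Omega$
the eigenvalues of $\nabla^2\phi$ are at least $\theta\ge4/5$, so
$\phi(x)\ge\frac25\|x\|_2^2$. By convexity,
\[
\phi(x)\ge\phi(x/2)+\tfrac12\phi(x)\ge\phi(x/2)+\tfrac15\|x\|_2^2,
\qquad x\in\Omega .
\]
Using Assumption~\ref{ass:slab} and $\Omega/2\subseteq\Omega$, we obtain
\[
\mu(\Omega\setminus D)
\le\e^{2\Lambda-A^2s_0/5}\,
\frac{\int_\Omega\e^{-\phi(x/2)}\dif x}{\int_\Omega\e^{-\phi(x)}\dif x}
\le\e^{2\Lambda}\bigl(2\e^{-A^2/5}\bigr)^{s_0}\le2\e^{2\Lambda-A^2/5},
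\]
because $2\e^{-A^2/5}<1$ for $A\ge2$.

\smallskip\noindent\emph{Inside $D$.}
Put $f(x)=\frac12\|x\|_2^2-\phi(x)$. For $x\in D$ we have
$\|\widehat J^{1/2}(\beta-\widehat\beta)\|_2\le A\sqrt{s_0/\alpha}\le r_n$, so
Assumption~\ref{ass:oracle} gives
$\|\nabla^2f(x)\|_{\rm op}\le\kappa_nA\sqrt{s_0/\alpha}$. Since $\nabla f(0)=0$,
the function $f$ is Lipschitz on $D$ with constant
\[
\lambda=A^2s_0\kappa_n/\sqrt\alpha=o(1).
\]
The eigenvalues of $\widehat J$ are at least $c_Fn/2$. With
Lemma~\ref{le:local}(ii), this gives $\|\beta-\beta^0\|_2\le R\sqrt{s_0/n}$ on
$D$, for a constant $R$ depending only on $A$, $\alpha$ and $c_F$. By
Assumption~\ref{ass:oracle}, $g_{S_0}(\beta)/g_{S_0}(\beta^0)\to1$ uniformly on
$D$. Hence $\|\mu(\,\cdot\mid D)-\gamma_f\|_{\TV}\le o(1)$.

\smallskip
Combining these bounds with Lemma~\ref{le:tilt} yields
\[
\|\mu-\gamma\|_{\TV}
\le\mu(D^c)+\|\mu(\,\cdot\mid D)-\gamma_f\|_{\TV}+\|\gamma_f-\gamma\|_{\TV}
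\le2\e^{2\Lambda-A^2/5}+A^{-2}+o(1).
\]
By Lemma~\ref{le:score}, this holds with probability at least
$1-5\e^{-A^2}-o(1)$. Let $n\to\infty$ and then $A\to\infty$.
\end{proof}

\subsection{The oracle theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
Conditioning the posterior on $\{S_\beta=S_0\}$ moves it by exactly
$\Pi_{n,\alpha}(S_\beta\ne S_0\mid Y)$ in total variation. This tends to zero in
probability by Theorem~\ref{thm:selection}. Under the conditioned posterior the
inactive coordinates vanish, and Proposition~\ref{prop:conditional} gives the
Gaussian approximation for the active ones.
\end{proof}

\end{document}
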